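\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\begin{document}
\title{One uniform field determines a convex inclusion\\ of high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a planar inclusion of known finite conductivity $k$ from a single measurement. We prove that there is an absolute constant $k_0$ such that, for $k\ge k_0$ or $k\le 1/k_0$, any two convex inclusions that perturb one uniform field in the same way are equal. No smoothness, symmetry, closeness or bound on the aspect ratio is assumed. In particular, one column of the generalized polarization tensors determines the inclusion and its corners. The main step is to show that the potential, or its stream function, is unimodal along every convex interface. For thin inclusions this follows from a reflection inequality and a convexity property of Prandtl's lifting-line equation.
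\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^2$ be a nonempty bounded open convex set of conductivity $k\in(0,\infty)$, $k\neq1$, in a background of conductivity one. For a vector ${\bf E}\ne0$, the electric potential solves
\begin{equation}\label{cond}
\begin{cases}
\nabla\cdot\big(1+(k-1)\chi_\Om\big)\nabla u=0&\mbox{in }\RR^2,\\
u({\bf x})-{\bf E}\cdot{\bf x}=O(|{\bf x}|^{-1})&\mbox{as }|{\bf x}|\to\infty.
\end{cases}
\end{equation}
We ask whether the values of this one function far from $\Om$ determine $\Om$.

These values are encoded in the first column of the generalized polarization tensors (GPTs). For an insulating inclusion, the first column gives the exterior Riemann mapping \cite{KLL}. Choi, Helsing and Lim \cite{CHL} used it to locate the corners, and asked what can be done for other conductivities. Their method needs the stream function to be constant on $\p\Om$, which fails for $0<k<\infty$. The formulas later found for finite $k$ in \cite{CHKL} use the responses to all harmonic polynomials.

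With all boundary measurements, uniqueness is known \cite{Is88,AP}. With one measurement it is a long-standing problem; see \cite{Al,LTY}. Global uniqueness has been proved for convex polygons and polyhedra \cite{FI,BFS,LT}, for disks and balls \cite{KS96,KS99}, and for arbitrary polygons with two measurements \cite{Seo}. Recently Harrach \cite{Ha} showed that one generic current determines piecewise polynomial conductivities on polyhedral partitions. Each of these classes is a countable union of finite-dimensional families. For general smooth planar shapes there is a local uniqueness theorem \cite{AIP}, and there are error estimates for near-extreme conductivities \cite{KSx}. As far as we know, no global uniqueness theorem for all convex inclusions was available for any finite $k$.

This paper proves such a theorem at high contrast.

\begin{theorem}\label{main}
There is an absolute constant $k_0>1$ with the following property. Let $k\ge k_0$ or $0<k\le1/k_0$, and let ${\bf E}\ne0$. Let $u_1,u_2$ solve \eqref{cond} for bounded convex inclusions $\Om_1,\Om_2$. If $u_1=u_2$ on a nonempty open subset of $\RR^2\setminus(\overline{\Om_1}\cup\overline{\Om_2})$, then $\Om_1=\Om_2$.
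\end{theorem}

The constant does not depend on the inclusions, so the theorem is not a perturbation of the cases $k=0,\infty$. For any fixed $k$, a sufficiently thin inclusion behaves like a weak scatterer. Our proof does not give a value for $k_0$, and it leaves the range $1/k_0<k<k_0$ open.

The comparison of two inclusions is modeled on the arguments of Novikov and his successors for the inverse problem of potential theory \cite{No,Is90}. It needs the induced charge to change sign only twice. We prove this by a continuity method of the kind used for convexity of solutions of elliptic equations \cite{CF,Ku}.

Section \ref{s2} introduces the complex potentials. Section \ref{s3} reduces the sign property to the absence of certain flat configurations. Section \ref{s4} deduces Theorem \ref{main}. Flat configurations are excluded in Section \ref{s5}, and Section \ref{s6} contains concluding remarks. The classical results we use are listed in the appendix.

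\section{Generalized polarization tensors and complex potentials}\label{s2}

\subsection{Multipole expansion}

Write $z=x+iy$. For ${\bf E}=(1,0)$ and large $|z|$,
\[
u=\Re\Big\{z-\sum_{m\ge1}(\gamma^1_{m1}+\gamma^2_{m1})z^{-m}\Big\},
\]
where $\gamma^j_{mn}$ are the GPTs for conductivity $k$, in the notation of \cite{CHL}. Thus Theorem \ref{main} has the following consequence.

\begin{cor}
For $k\ge k_0$ or $k\le1/k_0$, the sequence $\{\gamma^1_{m1}+\gamma^2_{m1}\}_{m\ge1}$ determines $\Om$ among convex sets. In particular it determines the corners and the geometric factors of \cite{CHL}.
\end{cor}

\subsection{Two complex potentials}

Put
\[
\sigma=\min(k,1/k),\quad \sigma_\Om=1+(\sigma-1)\chi_\Om,\quad \mu=\frac{1-\sigma}{1+\sigma},\quad c=\frac{1-\sigma}{2\pi}.
\]
For $e\in\CC\setminus\{0\}$, let $v,w$ solve
\[
v_x=\sigma_\Om w_y,\qquad v_y=-\sigma_\Om w_x,\qquad v+iw=ez+O(|z|^{-1}).
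\]
For a suitable $e$, we have $u=w$ if $k<1$ and $u=v$ if $k>1$. The map $H=v+iw$ is a quasiconformal homeomorphism of $\CC$; see (A1).

The function $F=v+i\sigma_\Om w$ is holomorphic off $\p\Om$ and jumps by $i(1-\sigma)w$ across it. With $\p\Om$ oriented counterclockwise,
\begin{equation}\label{cauchy}
F(z)=ez-c\oint\frac{w\,d\zeta}{\zeta-z}.
\end{equation}
At points of $\p\Om$ other than corners this gives
\begin{equation}\label{np}
w+\mu Pw=\frac{2\Im(ez)}{1+\sigma},\qquad Pw(z)=\frac1\pi\oint w\,d_\zeta\arg(\zeta-z).
\end{equation}
Here $P$ is twice the Neumann--Poincar\'e operator. By convexity, $Pw(z)$ is the average of $w$ over the endpoints of the chords from $z$, taken with respect to their direction.

If $w|_{\p\Om}$ has bounded variation, $dw$ denotes its differential, a measure on $\p\Om$. Then
\begin{equation}\label{charge}
F'(z)=e-c\oint\frac{dw}{\zeta-z},\qquad \Delta v=(1-\sigma)\,dw .
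\end{equation}

\section{Unimodality of the boundary potential}\label{s3}

A continuous function on a Jordan curve is \emph{unimodal} if it is nondecreasing on one arc and nonincreasing on the complementary arc. Equivalently, its total variation satisfies $\var w=2\osc w$.

\begin{theorem}\label{uni}
There is an absolute constant $\sigma_0>0$ such that $w|_{\p\Om}$ is unimodal for every bounded convex $\Om$, every $e\neq0$ and every $\sigma\in(0,\sigma_0]$.
\end{theorem}

\begin{definition}
A \emph{flat configuration} consists of a number $\sigma\in(0,1)$, an analytic strictly convex $\Om\subset\{y>0\}$ with $0\in\p\Om$, and a solution $w$, to which a constant may be added, such that $w|_{\p\Om}$ is unimodal, nonnegative, and $O(|\zeta|^4)$ at $0$.
\end{definition}

Throughout the paper,
\[
f(\zeta)=-\Im\zeta^{-2}=\frac{2xy}{|\zeta|^4},\qquad\zeta=x+iy.
\]

\begin{lemma}
Every flat configuration satisfies
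\begin{equation}\label{flat}
\oint f\,dw\le0 .
\end{equation}
\end{lemma}
\pf Differentiate \eqref{charge} and let $z=-is\to0$. The exterior derivative $w_{xx}^+(0)$ equals $c\oint f\,dw$. If $\kappa\ge0$ is the curvature at $0$, then $0=w_{xx}^+(0)+\kappa w_y^+(0)$. Finally $w_y^+(0)=\sigma w_y^-(0)\ge0$, because $w\ge0$ in $\Om$. \qed

\begin{prop}\label{noflat}
There is $\sigma_0>0$ such that no flat configuration has $\sigma\le\sigma_0$.
\end{prop}

The proof is given in Section \ref{s5}.

\medskip
\noindent{\bf Proof of Theorem \ref{uni}.}
First let $\Om$ be analytic and strictly convex. The averaging operator $P$ has an analytic kernel, positive off the diagonal, so $1+\mu P$ is invertible for $0\le\mu\le1$. Hence the solution $w_e$ of \eqref{np} is analytic and depends continuously in $C^4$ on $\sigma\in[0,1)$ and $e$.

For $\sigma=0$, the function \eqref{cauchy} is constant in $\Om$, so $\Re F$ is constant on $\p\Om$. Therefore $w_e=C\cos(\vartheta-\vartheta_0)+C'$ with $C\neq0$, where $\vartheta$ is the exterior conformal angle. This function has exactly two critical points, both nondegenerate.

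Suppose that some $w_e$ first acquires a degenerate critical point $\zeta_0$ at $\sigma=\sigma_*\le\sigma_0$. For $\sigma<\sigma_*$ every $w_e$ has exactly two critical points.

At $\sigma_*$, the real linear functional $e\mapsto w_e'(\zeta_0)$ is not zero. Otherwise there would be $e\ne0$ with $w_e'(\zeta_0)=v_e'(\zeta_0)=0$. Both branches of $F$ extend across $\p\Om$, and both would have a critical point at $\zeta_0$. Then $H$ would have local degree at least two, which is impossible.

So the kernel of this functional depends continuously on $\sigma$ near $\sigma_*$. Letting $\sigma\uparrow\sigma_*$, we see that the degenerate $w_e$ is unimodal and has a global extremum at $\zeta_0$. Its third derivative then vanishes there too. A rigid motion, a choice of sign and an added constant produce a flat configuration, contrary to Proposition \ref{noflat}.

A general convex $\Om$ is a Hausdorff limit of analytic strictly convex sets. The corresponding maps $H$ converge locally uniformly by (A1), and unimodality passes to the limit. \qed

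\section{Recovery from one field}\label{s4}

Theorem \ref{main}, with $k_0=1/\sigma_0$, follows from Theorem \ref{uni} and the next result, which holds at every contrast.

\begin{theorem}\label{compare}
Let $\sigma\in(0,1)$, and let $\Om_1,\Om_2$ be convex. Suppose that $w_j|_{\p\Om_j}$ is unimodal for $j=1,2$, and that $H_1=H_2$ outside $K=\overline{\Om_1}\cup\overline{\Om_2}$. Then $\Om_1=\Om_2$.
\end{theorem}

The hypothesis of Theorem \ref{main} gives $H_1=H_2$ outside $K$, because $\CC\setminus K$ is connected.

\medskip
\pf Let $\rho_j=dw_j$ on $\p\Om_j$, $\rho=\rho_1-\rho_2$ and $d=v_1-v_2$. Then $\Delta d=(1-\sigma)\rho$, and $d=0$ outside $K^\circ$. Since $H_j$ is open, $w_j$ has no local extrema. In particular it is not constant on the boundary of any bounded open set.

If the closures of the inclusions have at most one common point, then $d=0$, so $\rho_1=0$, which is impossible. Hence $K$ is a closed Jordan domain. Assume $\Om_1\ne\Om_2$.

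\smallskip
\noindent\emph{Step 1: total variation.}
Let $w_0$ be the common restriction of $w_1,w_2$ to $\p K$, and let $S=\p K\cap\p\Om_1\cap\p\Om_2$. The differential of a continuous function of bounded variation vanishes on its zero set. Hence $\rho_1=\rho_2$ on $S$, and $dw_0=\rho_j$ on $\p K\cap\p\Om_j$. (Use the polar angle about a point of $\Om_1\cap\Om_2$ as parameter. If there is no such point, $S$ consists of two points.) Therefore
\[
|\rho|(\p K)=\var w_0-|\rho_1|(S),\quad
|\rho|(K^\circ)\le\var w_1+\var w_2-\var w_0-|\rho_1|(S).
\]
The maximum principle gives
\begin{equation}\label{osc}
\var w_j=2\osc_{\p\Om_j}w_j\le2\osc w_0\le\var w_0 .
\end{equation}
Thus $|\rho|(K^\circ)\le|\rho|(\p K)$.

By Kato's inequality, $\Delta d_\pm=(1-\sigma)(\pm\rho|_{\{\pm d>0\}}+m_\pm)$ with positive measures $m_\pm$ on $\{d=0\}$. Each $\Delta d_\pm$ has total mass zero, and $\rho=m_+-m_-$ on $\{d=0\}$. So
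\[
|\rho|(\p K)\le m_+(\CC)+m_-(\CC)=-\rho(\{d>0\})+\rho(\{d<0\})\le|\rho|(K^\circ).
\]
Equality must hold here and in \eqref{osc}. In particular $m_\pm$ are carried by $\p K$, and $d_\pm$ are superharmonic in $K^\circ$. After exchanging the indices if necessary, either $d\equiv0$, or
\begin{equation}\label{dpos}
d>0\ \mbox{ in }K^\circ,\qquad\rho\ge0\ \mbox{ on }\p K.
\end{equation}
Moreover $w_0$ is unimodal, and the arc on which it is minimal meets both $\p\Om_1$ and $\p\Om_2$. Being connected, this arc contains a common point. Take that point as the origin, and subtract a constant so that $H_j(0)=0$. Then $w_j\ge0$ on $K$.

\smallskip
\noindent\emph{Step 2: tangent cones.}
Let $C_j$ be the tangent cone of $\Om_j$ at $0$, of opening $\alpha_j\le\pi$. Consider $H_j(rz)/\max_{|\zeta|=r}|H_1(\zeta)|$ as $r\to0$. Every circle $|\zeta|=r$ with small $r$ meets $\p K$. By (A1), subsequences therefore converge to quasiconformal homeomorphisms $\hat v_j+i\hat w_j$. These solve the problem with inclusion $C_j$ and agree outside $C_1\cup C_2$. Also $\hat w_j\ge0$ on $C_1\cup C_2$.

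Since it has polynomial growth, $\hat w_j$ is a finite sum of homogeneous solutions $r^\lambda\phi(\theta)$. The term of highest degree is the imaginary part of a homeomorphism, so its angular factor has two zeros. By Sturm's theory only two terms can occur: the first odd and the first nonconstant even eigenfunction with respect to the bisector $\theta=\theta_j$ of $C_j$. Their exponents are the first positive roots of
\[
(1+\sigma)\sin\pi\lambda\mp(1-\sigma)\sin(\pi-\alpha_j)\lambda=0,
\]
with the minus sign for the odd one. If $\alpha_j<\pi$, the odd exponent is below $1$ and the even one is above $1$. If $\alpha_j=\pi$, both equal $1$. In either case, $\hat w_j\ge0$ on $C_j$ excludes the odd term. Thus
\[
\hat w_j=r^{\lambda_j}\phi_j(\theta-\theta_j),\qquad\phi_j\mbox{ even},\quad\phi_j'<0\mbox{ on }(0,\pi).
\]
The set $\{\hat w_j<0\}$ is a sector about the direction $\theta_j+\pi$. It lies outside $C_1\cup C_2$, where $\hat w_1=\hat w_2$. Hence $\theta_1=\theta_2$, and in particular $\Om_0=\Om_1\cap\Om_2$ is not empty.

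\smallskip
\noindent\emph{Step 3: position of the boundaries.}
Suppose $d\equiv0$. Then $\rho_1=\rho_2$, so each $w_j$ is locally constant on $\p\Om_j\setminus S$. One of the $w_j$ is then constant on the boundary of a bounded open set, which is impossible. So \eqref{dpos} holds.

Call the arc of $\p K$ that follows $0$ counterclockwise the right arc; $w_0$ is nondecreasing on it. On any open subarc outside $\overline{\Om_1}$ we would have $0\le\rho=-dw_0\le0$. Then $d$ would be harmonic across this subarc and vanish near it, contrary to \eqref{dpos}. So the right arc lies in $\p\Om_1$. Likewise the left arc lies in $\p\Om_2$. With $\theta_1=\theta_2$, this gives $C_1=C_2$ and $\hat w_1=\hat w_2=:\hat w$.

\smallskip
\noindent\emph{Step 4: the sign of $w_1-w_2$.}
We claim that, near $0$ and off a subset of $\p\Om_0$ of density zero at $0$,
\begin{equation}\label{sign}
w_1-w_2\ge0\mbox{ on the right},\qquad w_1-w_2\le0\mbox{ on the left}.
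\end{equation}
Rescale as in Step 2, and fix a segment $I$ of the right edge of the cone, away from the vertex. Over $I$, the curve $\p\Om_j$ is a convex graph $\Sigma$ whose slope tends to zero.

Add $c\int_\Sigma w_j\,d\zeta/(\zeta-z)$ to $F_j$. The result $\Phi$ is holomorphic near the middle part of $\Sigma$ and has bounded imaginary part, so we may assume that it converges. There, $w_j=2\Im\Phi/(1+\sigma)-\mu P_\Sigma w_j$, where $P_\Sigma$ is the part of $P$ coming from $\Sigma$. Integration by parts bounds the variation of $P_\Sigma w_j$ by the total curvature of $\Sigma$ times $C(\var_\Sigma w_j+\sup_\Sigma w_j)$, which tends to zero.

On the middle part we thus have $dw_j=\phi(\zeta)d\zeta+\nu$, with $\phi$ a fixed holomorphic function and $\|\nu\|\to0$. The Cauchy integral of $\phi\,d\zeta$ converges uniformly up to each side of $\Sigma$, by deformation of the contour. To that of $\nu$ we apply (A2). It follows that $\nabla w_j$ is uniformly close to the corresponding one-sided value of $\nabla\hat w$ on short segments normal to $I$, except for base points in a set of length $o(1)$.

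Follow such a segment inward from $\p\Om_1$, where $w_1=w_2$, to $\p\Om_2$. Along it the derivative of $w_1$ is close to the inner normal derivative $N>0$ of $\hat w$, and that of $w_2$ is close to $\sigma N$. This proves \eqref{sign} on the right. The left side is symmetric.

\smallskip
\noindent\emph{Step 5: conclusion.}
The function $G=d/\sigma+i(w_1-w_2)$ is holomorphic in $\Om_0$, has positive real part, and is H\"older continuous with $G(0)=0$. Transplant it to the upper half-plane, fixing $0$, and put $m(r)=\int_0^\pi\log|G(re^{i\theta})|\,d\theta$. H\"older continuity gives $m(r)\le c_1\log r+C$ with $c_1>0$.

On the other hand, $rm'(r)=\arg G(-r)-\arg G(r)\le\pi$. By \eqref{sign} and (A3), this quantity is nonpositive off a set of density zero at $0$. Hence $m(r)\ge-o(|\log r|)$, a contradiction. \qed

\section{Proof of Proposition \ref{noflat}}\label{s5}

Suppose that there is a sequence of flat configurations with $\sigma\to0$. We suppress its index and pass to subsequences freely. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform along the sequence.

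\subsection{Normalization}

Let $r_0$ be the length of the shorter of the chords from $0$ in the directions $7\pi/16$ and $9\pi/16$. The sets $\Om/r_0$ converge to a convex set that has interior points and is not a half-plane. There are two cases.

\emph{Case A: the limit contains no line.} Put $R=r_0$.

\emph{Case B: the limit is a horizontal strip.} Write $\Om=\{-\alpha<x<\beta,\ b(x)<y<t(x)\}$, and put $h=t(0)$ and $R=\min(\alpha,\beta)$. Then $h\asymp r_0$ and $h/R\to0$. Let $\ell(x)=h(1+mx)$ be the tangent to $t$ at $0$. We have $|m|\le1/R$ and $\Om\subset\{0<y<\ell(x)\}$.

In both cases let $M(s)=\max\{w(\zeta):\zeta\in\p\Om,\ |\zeta|\le s\}$. Choose $s\ge R$ maximizing $s^{-7/5}M(s)$, and rescale $z$ and $w$ so that $s=M(s)=1$. Then $r_0\le R\le1$, and
\begin{equation}\label{growth}
0\le w\le\max(R,|\zeta|)^{7/5}\mbox{ on }\p\Om,\qquad|dw|(B_s)\lesssim(1+s)^{7/5}.
\end{equation}
The second bound uses unimodality. We also have
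\begin{equation}\label{inside}
0\le w\lesssim(1+|z|)^{7/5}\quad\mbox{in }\Om .
\end{equation}
Indeed, $\Om\setminus B_{r_0}$ lies in two sectors of opening at most $9\pi/16$. Let $M_2$ be the supremum of $w$ on $\Om\cap B_2$. The barrier $|z|^{7/5}\cos\frac75(\theta-\theta_0)$, with $\theta_0$ the bisector of a sector, gives $w\le M_2+C|z|^{7/5}$ outside $B_2$. Harmonic measure in the half-disk of radius $4$ then gives $M_2\le qM_2+C$ with a fixed $q<1$.

Adding a constant to $v$, we rewrite \eqref{cauchy} as
\begin{equation}\label{ren}
F(z)=iA+Bz-c\oint w\Big[\frac1{\zeta-z}-1_{|\zeta|>1}\Big(\frac1\zeta+\frac z{\zeta^2}\Big)\Big]d\zeta,\qquad A\in\RR .
\end{equation}
The variation of $\arg(\zeta-z)$ on $\p\Om$ is at most $2\pi$, and $\p\Om\cap B_s$ has length at most $2\pi s$. So the imaginary part of the integral is $O((1+|z|)^{7/5})$ everywhere. By \eqref{inside}, $A+\Im(Bz)$ obeys the same bound in $\Om$.

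Let $\Om_\infty$ be the limit of the rescaled inclusions. We exclude the following three possibilities in turn.
\begin{itemize}
\item[(i)] $\Om_\infty$ has interior points. This occurs only in Case A.
\item[(ii)] $\Om_\infty$ has no interior points and $R\to0$. Then it is a segment or a ray with endpoint $0$, since otherwise we would be in Case B with $R\not\to0$.
\item[(iii)] We are in Case B and $R$ has a positive limit.
\end{itemize}

\subsection{Limits with interior points}

In case (i), $A$ and $B$ are bounded. By Helly's theorem the boundary values of $w$ converge almost everywhere to a function $W$ on $\p\Om_\infty$. So $F\to F_\infty$ off $\p\Om_\infty$, where $F_\infty$ is given by \eqref{ren} with density $W$.

By \eqref{inside}, $F_\infty$ is a real constant inside $\Om_\infty$. By (A2), its exterior boundary values are this constant plus $iW$. Its imaginary part is locally bounded, so Schwarz reflection applies. If $\xi$ is an exterior half-plane coordinate at $0$, then
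\[
F_\infty=\mathrm{const}+i\sum_{j\ge0}a_j\xi^j,\qquad a_j\in\RR .
\]

We show that $W$ is not constant. If it were a constant $W_0$, apply \eqref{ren} to $w-W_0$. The new $A$ and $B$ tend to zero. For $z\in\p\Om\cap B_3$ and fixed $\varepsilon>0$, so does the contribution of $\p\Om\setminus B_\varepsilon(z)$, uniformly in $z$. Since $\Om$ contains a fixed disk, $\p\Om\cap B_\varepsilon(z)$ subtends at $z$ an angle at most $q\pi$, with $q<1$ independent of small $\varepsilon$. Hence, for $s\le3$,
\[
\limsup\ \max_{\p\Om\cap B_s}|w-W_0|\le q\,\limsup\ \max_{\p\Om\cap B_{s+\varepsilon}}|w-W_0| .
\]
Iteration gives $w\to W_0$ uniformly on $\p\Om\cap B_2$. This contradicts $w(0)=0$ and $M(1)=1$.

The exterior of $\Om_\infty$ is connected, and $F=H$ is injective outside $\Om$. By Hurwitz's theorem $F_\infty$ is injective in the exterior, so $(a_1,a_2)\ne(0,0)$. Thus
\begin{equation}\label{lower}
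|W-W(0)|\gtrsim|\xi|^2\quad\mbox{near }0.
\end{equation}

If $R\to0$, the exterior contains a sector of opening $23\pi/16$. Comparing $\Im\xi$ with the positive harmonic function of this sector, and using (A1), we get $|\xi|\gtrsim|\zeta|^{16/23}$. Since $32/23<7/5$, \eqref{lower} contradicts \eqref{growth}.

Now let $R$ have a positive limit. The exterior contains a half-plane, so $|\xi|\gtrsim|\zeta|$. The maximum point of $w|_{\p\Om}$ stays away from $0$. Otherwise unimodality would put every value of $W$ between $W(0+)$ and $W(0-)$, and $W$ would be constant.

Let $\Sigma$ be the lower arc of $\p\Om$ over $|x|<\delta$, with $\delta$ small and fixed. On $\Sigma$ we have $0\le y\lesssim|x|$ and $x\,dw\ge0$. The harmonic functions $\int_{\p\Om\setminus\Sigma}f(\zeta-z)\,dw$ converge near $0$ to a function $\Psi$. By \eqref{flat} and lower semicontinuity,
\[
0\le\int_\Sigma f\,dW\le-\Psi(0).
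\]
For small $s>0$ the point $is$ is interior to $\Om_\infty$, so $\Im F_\infty''(is)=0$. This reads
\[
\int_\Sigma\frac{2xs}{|\zeta-is|^4}\,dW=\Psi(is)+\int_\Sigma\frac{2xy}{|\zeta-is|^4}\,dW .
\]
On $\Sigma$ we have $|\zeta-is|\asymp|\zeta|+s$. By dominated convergence, the right side has a nonpositive limit as $s\to0$. Hence $|dW|(\{s\le|x|\le2s\})=o(s^2)$, and $W-W(0)=o(|\zeta|^2)$. This contradicts \eqref{lower}.

\subsection{Limits without interior points}

In case (ii), $M(1)$ is attained on $|\zeta|=1$. Rotate so that it is attained at $\zeta=1$, and let $h$ be the vertical width of $\Om$ at $x=1/2$. In case (iii), dilate by a bounded factor so that $R=1$.

In both cases $\Om$ lies between graphs $y=b(x)$ and $y=t(x)$, inside a region $|y|\lesssim h(1+|x|)$, and $h\to0$. Its projection converges to an open interval $J$, and $(t-b)/h$ converges to a positive concave function $\tau$ on $J$. Let $w_b,w_t$ be the limits of $w$ on the bottom and top arcs. Set
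\[
\Gamma=\tfrac12(w_t-w_b)\mbox{ on }J,\qquad\Gamma=0\mbox{ off }J,\qquad p=\Re B .
\]
The numbers $A$, $\Im B$ and $hp$ are bounded.

Let $z$ range over a bounded part of the thin region. Arcs at a fixed positive horizontal distance from $z$ contribute $O(h)$ to the imaginary part of the integral in \eqref{ren}. So on bounded parts of $\p\Om$,
\begin{equation}\label{local}
w=\mathsf L-\mu\widetilde Pw+O(h),\qquad\mathsf L=\frac{2(A+\Im(Bz))}{1+\sigma},
\end{equation}
where $\widetilde P$ is the part of $P$ coming from any fixed horizontal distance.

Consider the midline $y=(b+t)/2$ over a compact subset of $J$. There $|\nabla w|\lesssim1/h$, and comparison with a strip shows $hw_y\to2\Gamma/\tau$ almost everywhere. Since $dv=\sigma(w_ydx-w_xdy)$ and $|dy|\lesssim h\,dx$, we get $(h/2\sigma)\,dv/dx\to\Gamma/\tau$ boundedly.

On the other hand, the near part of the real part of \eqref{ren} is a logarithmic potential of $dw$. So $v-px$ converges on the midline, in $L^1_{\rm loc}(J)$, to a primitive of the distribution
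\[
\Pc(x)=\frac1\pi\,{\rm f.p.}\!\int\Gamma(s)\Big[\frac1{(s-x)^2}-\frac{1_{|s|>1}}{s^2}\Big]ds .
\]
Let $a=\lim h/2\sigma\in[0,\infty]$. Comparing the two limits, we obtain on $J$
\begin{equation}\label{prandtl}
\Gamma/\tau=C_0+a\Pc\quad\mbox{if }a<\infty,\qquad\Pc=\mathrm{const}\quad\mbox{if }a=\infty .
\end{equation}
This is Prandtl's equation. The comparison also shows that $p$ is bounded if $a>0$, and that $hp/2\sigma\to C_0$ if $a=0$. In all cases $hp\to0$.

Consequently $\mathsf L\to2L$, where $L$ is an affine function of $x$. From \eqref{local},
\begin{equation}\label{even}
w_t+w_b=2L\mbox{ on }J,\qquad0\le w\le2L+o(1)\mbox{ on bounded parts of }\p\Om .
\end{equation}
In case (ii), \eqref{growth} gives $0\le L\le|x|^{7/5}$ on $J$. Hence $L=0$, which contradicts $M(1)=1$.

Only case (iii) remains. There $J\supset(-1,1)$, and $L\ge0$ is not identically zero. Multiply $w$ by a constant so that $L=1+\lambda x$, and define
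\[
W=L-\Gamma\quad\mbox{on }\RR .
\]
Thus $W=w_b\ge0$ on $J$, and $W=L$ off $J$. We also write $m$ for the limit of the slopes $m$, so that $\tau(0)=1$ and $\tau\le1+mx$.

By \eqref{prandtl}, $W$ is continuous on $J$. This is clear if $a=0$. If $a>0$, the Hilbert transform of $d\Gamma$ is locally bounded, so $d\Gamma$ has no atoms.

\begin{lemma}\label{zero}
We have $W(0)=0$.
\end{lemma}
\pf Let $\langle\cdot\rangle$ denote integration over the top arc $|x|\le1/2$ against
\[
\frac1\pi\,|d\arg\zeta|=\frac{h\,(1+O(|x|))}{\pi(x^2+h^2)}\,dx .
\]
Then $\langle1\rangle=1+O(h)$, $\langle x\rangle=O(h)$ and $\langle t\rangle=h+o(h)$. The bottom arc over $|x|\le1/2$ subtends an angle $O(h)$ at $0$. So \eqref{local} at $0$ reads $\mathsf L(0)=\mu\langle w\rangle+O(h)$. Inserting \eqref{local} on the top arc, we find
\[
\mu^2\langle\widetilde Pw\rangle=(2+o(1))hp-(4+o(1))\sigma+O(h).
\]
If $a=0$, then $h=o(\sigma)$ and $C_0=1-W(0)$. The right side is $-4\sigma(W(0)+o(1))$ and the left side is nonnegative, so $W(0)=0$.

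If $a>0$, the right side is $O(h)$. At top points with $|x|\le h$, the kernel of $P$ on the bottom arc is $\gtrsim h/(x^2+h^2)$. By Fatou's lemma $W/x^2$ is integrable near $0$, so again $W(0)=0$. \qed

\medskip
Thus $w_b(0)=0$ and $w_t(0)=2$. Unimodality now implies that $x\,dw\ge0$ on the bottom arc over a fixed neighborhood of $0$. Combining this with \eqref{local}, we find numbers $\eta=\eta(\delta)\ge\delta$, tending to zero with $\delta$, such that eventually, for $|x|\le20\delta$,
\begin{equation}\label{eta}
w\le\eta\mbox{ on the bottom},\quad|w-2|\le\eta\mbox{ on the top},\quad\var w\le\eta\mbox{ on both}.
\end{equation}

\subsection{A reflection inequality}

\begin{lemma}\label{key}
The integrals $I_j=\int_\RR W(x)x^{-j}dx$, $j=3,4$, converge absolutely, and $3I_4+2mI_3\le0$.
\end{lemma}

\pf Let $\Lc$ be the line $y=\ell(x)$, oriented from right to left, and let $\zeta^*$ be the reflection of $\zeta$ in $\Lc$. Put $g=\zeta^{-2}$, $g^*(\zeta)=\overline{g(\zeta^*)}$ and $f^*(\zeta)=f(\zeta^*)=\Im g^*(\zeta)$.

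Closing the contours upward and downward, respectively, gives
\[
\int_\Lc g\,dF=0,\qquad\int_\Lc g^*dF=i(1-\sigma)\oint g^*dw .
\]
Since $g^*=\bar g$ on $\Lc$, it follows that $\int_\Lc f\,dw=\frac{1-\sigma}2\oint f^*dw$. Define
\[
Y+iZ=\tfrac12\big[(1-\sigma)g^*-(1+\sigma)g\big],\qquad\mbox{so that}\quad Z=\tfrac12\big[(1+\sigma)f+(1-\sigma)f^*\big].
\]
On $\Lc$ we have $Z=f$ and $Y=-\sigma\Re g$. By \eqref{flat},
\begin{equation}\label{refl}
\oint Z\,dw-\int_\Lc Z\,dw=\frac{1+\sigma}2\oint f\,dw\le0 .
\end{equation}

Introduce coordinates along $\Lc$ by $\zeta=ih+e^{i\varphi}(X+iT)$, where $\varphi=\arctan(mh)$. Fix a small $\delta$. Let $\chi(X)$ be a standard even cutoff, equal to $1$ for $|X|\le\delta$ and to $0$ for $|X|\ge2\delta$. We split \eqref{refl} into three parts. Implied constants depend on $\delta$ only where indicated.

\smallskip
\noindent\emph{The outer part.}
On the support of $1-\chi$, on both $\p\Om$ and $\Lc$, we have $Z/h\to2(1+mx)x^{-3}$ and $|Z|\lesssim_\delta hx^{-2}$. The projection of $dw$ from $\p\Om$ to the $x$-axis tends to $-2\,d\Gamma$.

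By \eqref{ren}, $w(x,\ell(x))$ is $O((1+|x|)^{7/5})$ and tends to $L+\Gamma$ almost everywhere. Integrating by parts on $\Lc$, we obtain
\begin{equation}\label{outer}
\frac1h\Big(\oint-\int_\Lc\Big)(1-\chi)Z\,dw\longrightarrow2\int_\RR(1-\chi)\frac{1+mx}{x^3}\,dW .
\end{equation}

\smallskip
\noindent\emph{The inner bottom part.}
On the bottom arc $0\le y\lesssim h|x|$, and $f\,dw\ge0$. The point $\zeta^*$ has abscissa $x+O(h^2)$ and ordinate comparable to $h$. So for $r=C_1h^2$, with $C_1$ large and fixed,
\[
f^*dw\asymp\frac{h|x|\,|dw|}{(x^2+h^2)^2}\quad(|x|>r),\qquad|f^*|\lesssim\frac1h\quad(|x|\le r).
\]
With integrals and measures taken on the bottom arc, put
\[
S=\int\chi f\,dw+\int_{|x|>r}\chi f^*dw\ge0,\qquad N=|dw|(\{|x|\le r\}).
\]
Then $\int\chi Z\,dw\ge S/3-CN/h$.

To bound $N$, let $\Sigma$ be the bottom arc $|x|\le\delta/2$, and let $\Psi=F'+c\int_\Sigma dw/(\zeta-z)$. By \eqref{ren}, \eqref{eta} and $hp\to0$, we eventually have $|\Psi|\lesssim\eta/h$ and $|\Psi'|\lesssim\eta/h^2$ in $B_{2r}$. On $\Sigma$,
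\[
\frac{1+\sigma}2\,dw(z)=\Im(\Psi\,dz)+c\int_\Sigma d_z\arg(z-\zeta)\,dw(\zeta).
\]
At $z=0$ the left side vanishes, so $|\Im\Psi(0)|\lesssim\int_\Sigma y|\zeta|^{-2}|dw|\lesssim S$.

As $z$ runs over the arc $|x|\le r$, the slope of the chord from $z$ to $\zeta$ is monotone and changes by $O(h\min(1,r/|\zeta|))$. Also $1/|x|\lesssim|f^*|/h$ for $r<|x|\le\delta$. Integrating the last identity, we get
\[
N\lesssim rS+r^2\frac\eta{h^2}+hr\frac\eta h+hN+hr\frac Sh .
\]
Hence $N\lesssim h^2(S+\eta)$, and eventually
\begin{equation}\label{bottom}
\int_{\rm bottom}\chi Z\,dw\ge-C\eta h .
\end{equation}

\smallskip
\noindent\emph{The inner top part.}
We show that
\begin{equation}\label{top}
\mathcal T:=\int_{\rm top}\chi Z\,dw-\int_\Lc\chi Z\,dw\ge-o(h).
\end{equation}
The top arc is a graph $T=-\omega(X)$, where $\omega\ge0$ is convex, $\omega(0)=0$ and $|\omega'|\lesssim h$. Let $G=\{|X|<2\delta,\ -\omega<T<0\}$. Put $\varrho=|X|+h$ and $\bar\omega(s)=\max\omega(\pm s)$, and define
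\[
Q=\sum_{s=2^jh\le4\delta,\ j\ge0}\frac{\bar\omega(2s)}{s^3},\qquad Q_0=\int\frac{\chi\,\omega''}{\varrho^2}\,dX .
\]
By convexity, $Q\lesssim Q_0+O_\delta(h)$.

Differentiating \eqref{ren} gives $\int_G|\nabla w|\lesssim h|p|+h\log(1/h)=o(1)$. It also gives, in $G$,
\[
w_X(z)=O(1)+c\int_{|\Re\zeta|\le20\delta}\frac{T(\zeta)-T(z)}{|\zeta-z|^2}\,dw(\zeta).
\]
This is a Poisson kernel in $X$. Integrating first in $X$ and using \eqref{eta}, we obtain
\begin{equation}\label{wX}
\int_{G\cap\{|X|\le s\}}|w_X|\lesssim\eta\,\bar\omega(s).
\end{equation}

The form $Y\,dv-Z\,dw$ is closed in $G$. On the support of $\chi'$ we have $|Z|\lesssim_\delta h$ and $|Y|\lesssim_\delta\sigma+h^2$. By Stokes' theorem and the two gradient bounds, we may replace $Z\,dw$ by $Y\,dv$ in $\mathcal T$ at the cost of $o(h)$. Denote values on $\Lc$ and on the top arc by the subscripts $0$ and $1$. With $X$ increasing,
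\begin{equation}\label{split}
\mathcal T=\int\psi\,dv_1-\int(\chi Y_0)'(v_0-v_1)\,dX+o(h),\qquad\psi=\chi\int_{-\omega}^0Y_T\,dT .
\end{equation}
Since $|(\chi Y_0)'|\lesssim\sigma\varrho^{-3}$ and $v_T=-w_X$, the second integral is $O(\sigma\eta Q)$ by \eqref{wX}.

For the first integral, use $Y_T=-Z_X$. In $G$ we have $|T|\lesssim\delta h$, and direct differentiation gives
\[
Y_T=q''(X)+O(\delta h\varrho^{-4}),\qquad q=\frac h{X^2+h^2},
\]
together with $|\p_X^jY_T|\lesssim h\varrho^{-4-j}$ for $j\le2$ and $|Y_{TT}|\lesssim\varrho^{-4}$. On $|X|\le s$, convexity bounds both $|\omega'|$ and $\int\omega''$ by $C\bar\omega(2s)/s$. It follows that
\begin{equation}\label{psi}
\int\psi\,dX\ge hQ_0-C\delta hQ-O_\delta(h^2),\qquad\int|\psi''|\,dX\lesssim\frac{h\,\bar\omega(2s)}{s^5}.
\end{equation}
The last integral is over $s/2\le|X|\le s$, or over $|X|\le h$ when $s=h$. For the first inequality we used $\int\chi\omega q''=\int\chi\omega''q+O_\delta(h^2)$ and $q\ge h\varrho^{-2}$.

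In $\Om$ write $F/\sigma=2z/h+V+\mathrm{const}$, with the real constant chosen so that $\Re V(ih/2)=0$. By \eqref{eta} and the maximum principle, $|\Im V|\lesssim\eta$ for $|x|\le10\delta$. So $|V'|\lesssim\eta/{\rm dist}(z,\p\Om)$.

Integrate $V\,dz$ between two top points along a path made of two vertical segments and a segment of $y=h/2$. This shows that the primitive $\Pi(X)=\int_0^X\Re V_1\,dX$ satisfies $|\Pi|\lesssim\eta s^2/h$ for $|X|\le s$ and $s\ge h$. By \eqref{psi},
\[
\int\psi\,d\Re V_1=\int\Pi\psi''\,dX=O(\eta Q).
\]
Since $dx=(1+O(h^2))\,dX$ on the top arc, \eqref{split} and \eqref{psi} give
\[
\mathcal T\ge\sigma(2Q_0-C\eta Q)-O_\delta(\sigma h)-o(h).
\]
For small $\delta$ this proves \eqref{top}.

\smallskip
\noindent\emph{Summation.}
By \eqref{refl}, \eqref{outer}, \eqref{bottom} and \eqref{top},
\[
\int(1-\chi)(1+mx)x^{-3}\,dW\le C\eta(\delta).
\]
The measure $x^{-3}dW$ is positive near $0$. Letting $\delta\to0$, we see that it is finite there, and that $\int(1+mx)x^{-3}dW\le0$. With Lemma \ref{zero} this gives $W=o(|x|^3)$. Integration by parts completes the proof. \qed

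\subsection{The limit equation}

We show that \eqref{prandtl} is incompatible with Lemma \ref{key}. First,
\begin{equation}\label{pos}
3I_4+2\lambda I_3=\int_\RR W(x)\,\frac{3+2\lambda x}{x^4}\,dx>0 .
\end{equation}
On $J$ the integrand equals $W(1+2L)x^{-4}\ge0$. The interval $J$ has at least one finite endpoint $x_1$. On the half-line beyond it $W=L$, and the integral there equals
\[
|x_1|^{-3}\big(1+\tfrac52\lambda x_1+2\lambda^2x_1^2\big).
\]
This quadratic in $\lambda x_1$ has negative discriminant, which proves \eqref{pos}.

Next,
\begin{equation}\label{cs}
(m-\lambda)I_3\ge0 .
\end{equation}
In the definition of $\Pc$, the affine part $L$ of $\Gamma=L-W$ contributes a constant. Test $\Pc$ against $r^{-1}\phi(x/r)$ with $\phi\in C_c^\infty$. Since $\int|W|x^{-4}<\infty$, we find, in this sense,
\[
\Pc=\mathrm{const}-\frac2\pi I_3\,x+o(r).
\]
If $a=\infty$, \eqref{prandtl} gives $I_3=0$.

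If $a<\infty$, note that $\Gamma/\tau=1+(\lambda-\tau'(0\pm))x+o(x)$ for $\pm x>0$. Using test functions supported on either side of $0$ in \eqref{prandtl}, we get
\[
\tau'(0+)=\tau'(0-)=\lambda+\frac{2a}\pi I_3 .
\]
Since $\tau\le1+mx$ with equality at $0$, this common value is $m$. Hence $(m-\lambda)I_3=2aI_3^2/\pi$, and \eqref{cs} follows.

Adding \eqref{pos} and twice \eqref{cs} gives $3I_4+2mI_3>0$, contrary to Lemma \ref{key}. This excludes case (iii) and proves Proposition \ref{noflat}. \qed

\section{Conclusions}\label{s6}

At high contrast, the response to one uniform field determines a convex inclusion, and a single threshold works for all shapes. The conductivity has to be known, since concentric disks with the same value of $r^2(k-1)/(k+1)$ give the same exterior field.

The size of $k$ enters only through Proposition \ref{noflat}. Excluding flat configurations for all $\sigma<1$ would therefore give uniqueness at every contrast. We expect this to be true but have not proved it. Nonuniform fields and bounded conductors are also not covered here.

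\appendix
\section{Classical results used}

\begin{itemize}
\item[(A1)] A quasiregular map of $\CC$ that equals $ez+O(|z|^{-1})$ at infinity, with $e\neq0$, is a quasiconformal homeomorphism. The $K$-quasiconformal maps of $\CC$ are uniformly quasisymmetric and locally H\"older continuous, and they form a compact family once normalized at two points \cite{AIM}. A conformal map of a Lipschitz domain onto a half-plane extends quasiconformally near each boundary point \cite{Po}.
\item[(A2)] On a Lipschitz graph, the Plemelj jump formulas hold almost everywhere for $L^p$ densities. The nontangential maximal function of the Cauchy integral of a finite measure $\nu$ exceeds $s$ only on a set of length at most $C\|\nu\|/s$, where $C$ depends on the Lipschitz constant \cite{CMM}.
\item[(A3)] (Lavrentiev) On the boundary of a bounded Lipschitz domain, a subset of an arc with small relative length has small relative harmonic measure, uniformly in the arc \cite{Po}.
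\end{itemize}

\end{document}
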